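\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\uj}{u_{\mathrm{joint}}}
\newcommand{\um}{u_{\mathrm{miner}}}

\title{Randomization and the Limits of Collusion-resistant\\ Transaction Fee Mechanisms}
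\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) should be incentive compatible for users (DSIC) and for the miner (MMIC), and should withstand off-chain agreements (OCAs) between them. Gafni and Yaish proved that a deterministic single-item TFM that is DSIC, MMIC and $1$-OCA-proof never allocates, and left the randomized case open. Chung, Roughgarden and Shi ruled out randomized TFMs whose outcome depends on a bounded number of bids chosen by the miner. We settle the general case, in which the TFM sees all bids and tosses coins that the colluders cannot foresee. For every finite block size, the only anonymous DSIC+MMIC+$1$-OCA-proof mechanism is the trivial one. With $n$ named bidders, block size $k$ and coalitions of $c$ bidders, the best possible average of the bidders' maximal allocation probabilities is $(1+o(1))\,k/(c\ln n)$.

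Under Roughgarden's original definition, where the benchmark for collusion may be a non-truthful bidding strategy $\sigma$, the answer changes. We characterize the strictly increasing strategies $\sigma$ that admit a non-trivial mechanism. The deciding condition is the convergence of $\int^\infty \sigma(v)v^{-2}\,dv$. In particular, there are DSIC and MMIC mechanisms that are OCA-proof in this sense and allocate to each of the $k$ highest bidders with probability $1-\varepsilon$.
\end{abstract}

\section{Introduction}

A blockchain has room for a limited number of transactions in each block. Its \emph{transaction fee mechanism} (TFM) decides which transactions are served, what they pay, and how much of the payment is burnt rather than handed to the miner. The miner who runs this auction can drop bids, forge bids, and strike side deals with users. Roughgarden~\cite{Rou21} formulated three requirements for this setting: incentive compatibility for users (DSIC), incentive compatibility for the miner (MMIC), and resistance to off-chain agreements (OCA-proofness). He asked whether one mechanism can meet all three.

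Gafni and Yaish~\cite{GY24} showed that no non-trivial \emph{deterministic} single-item mechanism can, even if only coalitions of the miner and one bidder are considered ($1$-OCA-proofness). For randomized mechanisms they assumed full OCA-proofness, excluded the scale-invariant mechanisms and those with a constant total allocation probability, and bounded the worst-case efficiency of the rest by $0.842$. Chung, Roughgarden and Shi~\cite{CRS24} independently proved an impossibility that covers randomized mechanisms. In their model, however, the miner first selects at most $k$ bids, and the outcome depends on these alone. This leaves out mechanisms that hold a lottery over all the bids. Gafni~\cite{Gaf25} lists the existence of a randomized mechanism whose coins are hidden from the colluders as an open question.

We answer this question. Our results are the following.
\begin{itemize}
\item For every finite block size $k$, the trivial mechanism is the only anonymous DSIC+MMIC+$1$-OCA-proof mechanism, randomized or not (Theorem~\ref{thm:main}). This removes both determinism and the single-item restriction from the main theorem of~\cite{GY24}, and keeps its weak collusion requirement.

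\item We quantify the impossibility without assuming anonymity. Call the largest probability with which a bidder is ever allocated its \emph{access}. Under $c$-OCA-proofness, the average access of any $n$ bidders is at most $(1+o(1))\,k/(c\ln n)$, and this is attained (Theorems~\ref{thm:access} and~\ref{thm:tight}). Under full OCA-proofness, the possible access vectors are exactly those that sum to at most $k$.

\item The worst-case efficiency of a DSIC+MMIC mechanism is $0$, whether or not it resists collusion (Corollary~\ref{cor:efficiency}).

\item The definition of~\cite{GY24} compares a collusion with truthful bidding. Roughgarden's definition lets the designer compare it with any individually rational bidding strategy $\sigma$. We determine exactly which strictly increasing $\sigma$ admit a non-trivial mechanism (Theorem~\ref{thm:sigma}). No linear strategy does, but sufficiently sublinear ones do. Thus, in the model of~\cite{GY24}, Roughgarden's question under his own definition has a \emph{positive} answer, with unbounded values and any number of bidders.
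\end{itemize}

\subsection{Technical Overview}

Our starting point is that truthful payments are small at most scales: a bidder's payment $p(t)$, as a function of its bid $t$, satisfies $\int_0^\infty p(t)t^{-2}\,dt\le 1$. For an OCA-proof mechanism, a bound of the same kind holds for the total burn when all values are scaled together. MMIC bounds each payment by the burn plus a single-bidder payment. Hence a coalition whose members all have large values must be served as if they were not competing (Lemma~\ref{lem:crowding}). This alone settles the question for coalitions of unbounded size.

For $1$-OCA-proofness we learn much less, namely that the joint utility is roughly at least the access times the highest value. If the miner earned nothing, a standard money-burning argument would finish the proof. With $m$ independent exponential values, the bidders' total utility is at most $k$ times the mean, while the highest value is about $\ln m$ times the mean. But a randomized mechanism can pay the miner, and so the main task is to bound the miner's revenue.

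We do this in two steps. First, we find many large bids, at widely separated scales, that together yield almost no revenue (Lemma~\ref{lem:scattered}). Second, we place these bids above the profile we care about. The revenue cannot fall, because the miner could omit the new bids. It also cannot exceed that of the new bids by more than the payments of the original bids, because the miner could forge those. These payments are small, since the original bids now compete with many higher ones (Lemma~\ref{lem:revenue}).

For a reference strategy $\sigma$, competition forces payments of order $\sigma(v)$ at value $v$, and Lemma~\ref{lem:crowding} shows that $\sigma(v)v^{-2}$ must be integrable. Our construction shows that this is essentially the only obstacle. It allocates by rank, and lets the allocation probability of each rank grow slowly with the bid. The rate of growth is chosen so that a coalition weighing allocation against burn wants each member to bid exactly $\sigma(v)$.

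\subsection{Related Work}

\subsubsection*{Transaction Fee Mechanisms}
We work in the model of~\cite{GY24}, extended to block size $k$. The idea of bounding a payment by the burn through a forged bid, and the analogy between burns and Myerson payments, both appear there, for two bidders and for one bidder respectively. Claim~\ref{clm:mmic} and Lemma~\ref{lem:crowding} build on them. Chung and Shi~\cite{CS23} proved an impossibility for the stronger notion of side-contract-proofness. Other work changes the framework by adding cryptography~\cite{SCW23}, by requiring the collusion itself to be incentive compatible~\cite{FGR24}, or by considering off-chain influence by the miner~\cite{GTW24}.

\subsubsection*{Random vs.\ Deterministic Mechanisms}
Chung, Roughgarden and Shi~\cite{CRS24} prove two impossibilities for randomized mechanisms that read at most $k$ bids. The first uses the truthful benchmark and the grand coalition, a notion they call global side-contract-proofness. The second concerns truthful mechanisms and an arbitrary reference strategy. A truthful mechanism in their model induces one in ours, and their incentive constraints imply ours, since a miner can run the honest inclusion rule on any manipulated bid vector. Theorem~\ref{thm:main} shows that their first impossibility survives when the mechanism reads all bids and coalitions contain one bidder. Theorem~\ref{thm:sigma} shows that the second does not survive when the mechanism reads all bids. They circumvent it in other ways: by non-truthful mechanisms, coordinated reference bids, or Bayesian incentive constraints. Our construction uses none of these.

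\subsubsection*{Money Burning}
The logarithmic gap between welfare and bidder surplus, and the role of exponential values in it, are due to Hartline and Roughgarden~\cite{HR08}. Ezra~\cite{Ezr26} shows that a truthful mechanism can always secure a $1/H_n$ fraction of the optimal welfare as surplus, where $H_n$ is the $n$-th harmonic number. The mechanism of Appendix~\ref{app:nonanon} is a weighted mechanism of this harmonic type, and it divides the surplus in the manner of serial cost sharing~\cite{MS92}. In the money-burning literature all payments are lost. In a TFM, payments that reach the miner count towards the joint utility, which is why we need Lemmas~\ref{lem:scattered} and~\ref{lem:revenue}.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Transaction Fee Mechanisms}

Bidders have identities in $\{1,2,\dots\}$. A \emph{bid vector} $\bb$ assigns a bid $b_i\in\R_+$ to each identity, and has finitely many non-zero entries. As in~\cite{GY24}, an omitted bid is recorded as $0$, and we treat it as absent: it is never allocated. For a set $F$ of identities, $\bb_{-F}$ is $\bb$ with the bids of $F$ omitted. We write $\one_C$ for the indicator vector of a set $C$, and $\ee_i=\one_{\{i\}}$.

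\begin{definition}[Mechanism]
A mechanism with block size $k\in\{1,2,\dots\}$ specifies for each $\bb$ and $i$ an allocation probability $a_i(\bb)\in[0,1]$, an expected payment $p_i(\bb)$ and an expected burn $\beta_i(\bb)$, such that
\[
\sum_i a_i(\bb)\le k
\qquad\text{and}\qquad
0\le\beta_i(\bb)\le p_i(\bb)\le b_i\,a_i(\bb).
\]
The \emph{total burn} is $B(\bb)=\sum_i\beta_i(\bb)$, and the \emph{revenue} is $R(\bb)=\sum_i p_i(\bb)-B(\bb)$. The mechanism is \emph{anonymous} if permuting the identities permutes the outcome accordingly, and \emph{trivial} if it never allocates.
\end{definition}

The inequalities express feasibility, burn balance and individual rationality. For $k=1$ this is the model of~\cite{GY24}. Since $k$ is an integer, the allocation probabilities can be realized by a lottery over sets of at most $k$ bids. Charging $p_i/a_i$ upon allocation makes individual rationality hold for every outcome of the lottery. We assume anonymity only where we say so. Sections~\ref{sec:understanding} and~\ref{sec:main}, except for Corollary~\ref{cor:efficiency} and Theorem~\ref{thm:main}, also apply when the pool of identities is finite.

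\begin{definition}[Access]
The \emph{access} of identity $i$ is $\alpha_i=\sup_{\bb}a_i(\bb)$.
\end{definition}

\begin{definition}[Utilities]
Let $\vv$ be a vector of values, whose support $S$ is the set of real bidders, and let $\bb$ be the submitted bids. Bids outside $S$ are the miner's fake bids. Then
\begin{align*}
u_i(\bb;\vv)&=v_i\,a_i(\bb)-p_i(\bb),\qquad\qquad
\um(\bb;\vv)=R(\bb)-\sum_{i\notin S}p_i(\bb),\\
\uj(\bb;\vv)&=\um(\bb;\vv)+\sum_{i\in S}u_i(\bb;\vv)=\sum_i v_i\,a_i(\bb)-B(\bb).
\end{align*}
\end{definition}

\subsection{The TFM Desiderata}

\begin{definition}[DSIC]
A mechanism is DSIC if, for every bidder $i$, value $v_i$ and bids of the others, bidding $v_i$ maximizes $u_i$.\footnote{The definition in~\cite{GY24} also asks for a strict preference against some bids of the others. We use the usual weak form, which can only strengthen an impossibility.}
\end{definition}

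\begin{definition}[MMIC]
A mechanism is MMIC if $\um(\bb;\vv)\le R(\vv)$ for every $\vv$ and every $\bb$ with $b_i\in\{0,v_i\}$ for all real bidders $i$.
\end{definition}

\begin{definition}[$c$-OCA-proof~\cite{GY24}]
A mechanism is $c$-OCA-proof if
\[
\um(\bb;\vv)+\sum_{i\in C}u_i(\bb;\vv)\le\uj(\vv;\vv)
\]
for every $\vv$, every set $C$ of at most $c$ real bidders, and every $\bb$ with $b_i\in\{0,v_i\}$ for all real bidders $i\notin C$. It is \emph{OCA-proof} if this holds for every $c$.
\end{definition}

\begin{definition}[$\sigma$-OCA-proof~\cite{Rou21,CRS24}]
A \emph{reference strategy} is a function $\sigma:\R_+\to\R_+$ with $\sigma(v)\le v$, applied to vectors entry by entry. A mechanism is $\sigma$-OCA-proof if $\uj(\bb;\vv)\le\uj(\sigma(\vv);\vv)$ for all $\vv$ and $\bb$.
\end{definition}

OCA-proofness is the case $\sigma(v)=v$, as shown in~\cite{GY24}. Roughgarden's original notion is $\sigma$-OCA-proofness for \emph{some} reference strategy. All utilities are expectations, so a deviation is chosen before the mechanism's coins are tossed.

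\section{Understanding OCA at Large Values}\label{sec:understanding}

\subsection{Useful Preliminary Results}

We say that $x:\R_+\to[0,K]$ and $\pi:\R_+\to\R$ form a \emph{truthful pair} if $\pi(0)=0$ and
\[
t\,x(t)-\pi(t)\ge t\,x(s)-\pi(s)\qquad\text{for all }s,t\ge0 .
\]
A mechanism is DSIC exactly when each bidder's allocation and payment, as functions of its own bid, form a truthful pair.

\begin{fact}[Myerson~\cite{Mye81}]\label{fct:myerson}
The pair $(x,\pi)$ is truthful if and only if $x$ is non-decreasing and $\pi(t)=t\,x(t)-\int_0^t x(s)\,ds$. In that case $\pi$ is non-negative and non-decreasing.
\end{fact}

The next claim is the familiar computation for the equal-revenue distribution.

\begin{claim}\label{clm:integral}
If $(x,\pi)$ is a truthful pair with $x\le K$, then $\int_0^\infty\pi(t)t^{-2}\,dt\le K$.
\end{claim}
\begin{proof}
The function $t^{-1}\int_0^t x(s)\,ds$ takes values in $[0,K]$ and is locally absolutely continuous on $(0,\infty)$. By Fact~\ref{fct:myerson}, its derivative is $\pi(t)t^{-2}$ almost everywhere.
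\end{proof}

\begin{claim}\label{clm:mmic}
A mechanism is MMIC if and only if, for every $\bb$ and every set $F$ of identities,
\begin{equation}\label{eq:mmic}
R(\bb_{-F})\le R(\bb)\le R(\bb_{-F})+\sum_{i\in F}p_i(\bb).
\end{equation}
In that case, for every $\bb$ and $i$,
\begin{equation}\label{eq:payburn}
p_i(\bb)\le B(\bb)+p_i(b_i\ee_i).
\end{equation}
\end{claim}
\begin{proof}
The first inequality in~\eqref{eq:mmic} says that omitting the bids of $F$ is unprofitable, and the second says that forging them is unprofitable. Any deviation consists of an omission followed by a forgery, so the two inequalities also imply MMIC. Taking $F$ to be all identities except $i$ gives $p_i(\bb)-B(\bb)\le R(b_i\ee_i)\le p_i(b_i\ee_i)$.
\end{proof}

\subsection{Competition Inside a Coalition}

Fix a finite set $C$ of identities, a reference strategy $\sigma$ and $\varepsilon\in(0,1]$. We call a value $\lambda>0$ \emph{crowded} if
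\[
a_i\bigl(\sigma(\lambda)\one_C\bigr)<\alpha_i-\varepsilon\qquad\text{for some }i\in C.
\]

\begin{lemma}\label{lem:crowding}
Consider a DSIC+MMIC mechanism with $\uj(\bb;\vv)\le\uj(\sigma(\vv);\vv)$ for all $\bb$ and all $\vv$ whose support is contained in $C$. There are $\lambda_0\ge0$ and a non-decreasing function $g:\R_+\to\R_+$ with $\int_0^\infty g(\lambda)\lambda^{-2}\,d\lambda<\infty$, such that
\[
\sigma(\lambda)\le g(\lambda)\qquad\text{for every crowded }\lambda>\lambda_0 .
\]
If each $i\in C$ attains its access at some bid vector with zero total burn, we may take $\lambda_0=0$.
\end{lemma}
\begin{proof}
For each $i\in C$ choose $\bb^i$ with $a_i(\bb^i)\ge\alpha_i-\varepsilon/4$, and with $B(\bb^i)=0$ if possible. Let $M=8k/\varepsilon$ and $\lambda_0=\max_{i\in C}B(\bb^i)/k$. Let $\vv^i$ be $\one_C$ with its $i$-th entry replaced by $M$, and let $\yy^i(\lambda)=\sigma(\lambda\vv^i)$.

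At the values $\lambda\vv^i$, the bids $\yy^i(\lambda)$ give at least the joint utility of $\bb^i$. Hence
\[
M\lambda\,a_i(\yy^i(\lambda))+k\lambda\ \ge\ M\lambda(\alpha_i-\varepsilon/4)-B(\bb^i).
\]
For $\lambda>\lambda_0$ this gives $a_i(\yy^i(\lambda))\ge\alpha_i-\varepsilon/4-2k/M=\alpha_i-\varepsilon/2$.

Now let $\lambda>\lambda_0$ be crowded, with witness $i$. The vectors $\yy^i(\lambda)$ and $\sigma(\lambda)\one_C$ differ only in the bid of $i$, whose allocation is larger by at least $\varepsilon/2$ in the former. DSIC at the value $\sigma(\lambda)$ therefore implies $p_i(\yy^i(\lambda))\ge\sigma(\lambda)\,\varepsilon/2$. By~\eqref{eq:payburn}, the monotonicity of payments and $\sigma(M\lambda)\le M\lambda$,
\[
\sigma(\lambda)\ \le\ g(\lambda):=\frac2\varepsilon\sum_{j\in C}\Bigl(B(\yy^j(\lambda))+p_j(M\lambda\,\ee_j)\Bigr).
\]

It remains to check that each summand is non-decreasing and integrable against $\lambda^{-2}$. For $p_j(M\lambda\,\ee_j)$ this follows from Fact~\ref{fct:myerson} and Claim~\ref{clm:integral}. For the burn, put $x(\lambda)=\sum_l v^j_l\,a_l(\yy^j(\lambda))\le M+k$ and $\pi(\lambda)=B(\yy^j(\lambda))$. Then $\uj(\yy^j(s);\lambda\vv^j)=\lambda x(s)-\pi(s)$, and by hypothesis this is maximized at $s=\lambda$. So $(x,\pi)$ is a truthful pair, and the same two statements apply.
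\end{proof}

\begin{corollary}\label{cor:together}
Consider a DSIC+MMIC+$c$-OCA-proof mechanism, a set $C$ of at most $c$ identities, and $\varepsilon\in(0,1]$. There is $\lambda>0$ with $a_i(\lambda\one_C)\ge\alpha_i-\varepsilon$ for all $i\in C$.
\end{corollary}
\begin{proof}
If the support of $\vv$ is contained in $C$, all real bidders may join the coalition. So Lemma~\ref{lem:crowding} applies with $\sigma(v)=v$. Since $\int_1^\infty\lambda\cdot\lambda^{-2}\,d\lambda=\infty$, some $\lambda>\lambda_0$ has $\lambda>g(\lambda)$, and this $\lambda$ is not crowded.
\end{proof}

\section{Randomized \texorpdfstring{$1$}{1}-OCA-proof Mechanisms}\label{sec:main}

\subsection{Revenue and Joint Utility Under DSIC and MMIC}

This subsection makes no assumption about collusion. Fix a DSIC+MMIC mechanism and a set $I$ of $n$ identities. Its \emph{symmetrization} accepts bid vectors supported in $I$, relabels the bidders by a uniformly random permutation of $I$, and runs the original mechanism. Feasibility, individual rationality, burn balance, DSIC and~\eqref{eq:mmic} are linear conditions that are preserved by relabeling, so the symmetrization satisfies them. It is also anonymous.

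We may therefore regard its input as a multiset $Z$ of at most $n$ positive bids. We write $\bar R(Z)$ for its revenue and $\bar W(Z)$ for its joint utility under truthful bidding. We write $\bar a(t;Z)$ and $\bar p(t;Z)$ for the allocation and payment of a bid $t$ when the \emph{other} bids are $Z$.

\begin{lemma}\label{lem:scattered}
For every $1\le j\le n$ and $\delta,\Lambda>0$, there are bids $t_1\ge\dots\ge t_j\ge\Lambda$ with $\bar R(t_1,\dots,t_j)\le\delta\,t_j$.
\end{lemma}
\begin{proof}
Define $L_j,L_{j-1},\dots,L_1$, in this order, by
\[
L_l=(j/\delta)\exp(L_{l+1}+\dots+L_j),
\]
and let $t_0=\Lambda\exp(L_1+\dots+L_j)$. Suppose that $t_1,\dots,t_{l-1}$ have been chosen, and let $\pi_l(t)=\bar p(t;t_1,\dots,t_{l-1})$. The interval $[t_{l-1}e^{-L_l},t_{l-1}]$ has measure $L_l$ under $dt/t$. By Claim~\ref{clm:integral}, the integral of $\pi_l(t)/t$ against $dt/t$ is at most $1$. So the interval contains a point $t_l$ with $\pi_l(t_l)\le t_l/L_l$.

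These choices give $t_j\ge\Lambda$ and $t_l\le t_j\exp(L_{l+1}+\dots+L_j)$. Hence $\pi_l(t_l)\le\delta t_j/j$ for every $l$. Adding the bids one at a time and applying~\eqref{eq:mmic}, we get $\bar R(t_1,\dots,t_j)\le\sum_l\pi_l(t_l)\le\delta t_j$.
\end{proof}

\begin{lemma}\label{lem:revenue}
Let $T=(t_1,\dots,t_j)$ and $Z=(z_1,\dots,z_m)$ be non-empty, with $j+m-1\le n$ and $\max Z\le\min T$. Then
\[
\bar R(Z)\le\bar R(T)+\frac kj\sum_{i=1}^m z_i .
\]
\end{lemma}
\begin{proof}
Let $T^l$ be $T$ without $t_l$, and let $Z^i$ be $Z$ without $z_i$. For every $l$,
\begin{align*}
\bar R(Z)\le\bar R(T^l\cup Z)
&\le\bar R(T^l)+\sum_i\bar p(z_i;T^l\cup Z^i)&&\text{by~\eqref{eq:mmic}}\\
&\le\bar R(T)+\sum_i z_i\,\bar a(z_i;T^l\cup Z^i)&&\text{by~\eqref{eq:mmic} and individual rationality}\\
&\le\bar R(T)+\sum_i z_i\,\bar a(t_l;T^l\cup Z^i)&&\text{by monotonicity, as }z_i\le t_l.
\end{align*}
For fixed $i$, the numbers $\bar a(t_l;T^l\cup Z^i)$, $l=1,\dots,j$, are the allocations of $j$ different bidders in the same profile $T\cup Z^i$. They sum to at most $k$. Averaging over $l$ proves the lemma.
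\end{proof}

From now on, $E_1,E_2,\dots$ are independent exponential random variables with mean $1$. We round them to a grid so that we need not assume that the mechanism is jointly measurable in the bids.

\begin{lemma}\label{lem:welfare}
Let $1\le m\le n$ and $\eta>0$. Let $G=(G_1,\dots,G_m)$, where $G_i=\eta\lceil E_i/\eta\rceil$. There are arbitrarily large $\lambda$ for which
\[
\frac{\E[\bar W(\lambda G)]}{\lambda}\le(1+\eta)\,\frac{k(n+1)}{n-m+1}+\eta .
\]
\end{lemma}
\begin{proof}
The joint utility is the bidders' total utility plus the revenue, and we bound each in turn. Let $\mu=\E[G_i]\le1+\eta$. The variable $G_i/\eta$ is geometric, so $\eta\Pr[G_i\ge\eta s]=\mu\Pr[G_i=\eta s]$ for $s=1,2,\dots$.

Fix any $\lambda$ and the bids of all bidders but $i$, and let $x(t)$ be the allocation of $i$ when it bids $t$. By Fact~\ref{fct:myerson}, its expected utility is
\[
\E\int_0^{\lambda G_i}x(t)\,dt\ \le\ \lambda\eta\sum_{s\ge1}x(\lambda\eta s)\Pr[G_i\ge\eta s]\ =\ \lambda\mu\,\E[x(\lambda G_i)].
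\]
By independence and feasibility, the bidders' total expected utility is at most $\lambda\mu k$.

For the revenue, choose $L$ so large that $\E\bigl[\one\{\max G>L\}\sum_iG_i\bigr]\le\eta/2$. Apply Lemma~\ref{lem:scattered} with $j=n-m+1$ and $\delta=\eta/(2L)$, and put $\lambda=t_j/L$. This $\lambda$ can be made arbitrarily large through the choice of $\Lambda$. If $\max G\le L$, then Lemma~\ref{lem:revenue} gives $\bar R(\lambda G)\le\lambda\eta/2+(k/j)\lambda\sum_iG_i$. Otherwise, individual rationality gives $\bar R(\lambda G)\le\lambda\sum_iG_i$. Hence $\E[\bar R(\lambda G)]\le\lambda(\mu km/j+\eta)$. Add the two bounds and note that $1+m/j=(n+1)/(n-m+1)$.
\end{proof}

Let $\Top_c$ denote the sum of the $c$ largest entries of a vector, or of all its entries if there are fewer than $c$. Define
\[
H_{m,c}=\sum_{l=1}^m\min\{1,c/l\},
\]
so that $H_{m,1}=H_m$ is the harmonic number. The following standard computation is proved in Appendix~\ref{app:missing}.

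\begin{claim}\label{clm:memoryless}
Let $Y_i=\gamma_iE_i$ with $\gamma_i>0$. For a finite set $S\ni i$, let $q_i(S)$ be the probability that $Y_i$ is among the $c$ largest entries of $Y_S=(Y_j)_{j\in S}$. Then
\[
\E[\Top_c(Y_S)]-\E[\Top_c(Y_{S\setminus\{i\}})]=\gamma_i\,q_i(S).
\]
In particular, $\E[\Top_c(E_1,\dots,E_m)]=H_{m,c}$.
\end{claim}

As in~\cite{GY24}, efficiency means joint utility as a fraction of the optimal value, which is at least $\max\vv$.

\begin{corollary}\label{cor:efficiency}
Every DSIC+MMIC mechanism has $\inf_{\vv\ne0}\uj(\vv;\vv)/\max\vv=0$.
\end{corollary}
\begin{proof}
Let $\rho\ge0$ be the infimum. Then $\E[\bar W(\lambda G)]\ge\rho\lambda\,\E[\max G]\ge\rho\lambda H_m$. Lemma~\ref{lem:welfare} with $n=2m-1$ and $\eta\to0$ gives $\rho\le2k/H_m$ for every $m$.
\end{proof}

\subsection{The Impossibility}

We now combine the upper bound on the joint utility with the lower bound that collusion resistance imposes.

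\begin{theorem}\label{thm:access}
Consider a DSIC+MMIC+$c$-OCA-proof mechanism with block size $k$, not necessarily anonymous. For every set $I$ of $n$ identities and every $1\le m\le n$,
\[
\frac1n\sum_{i\in I}\alpha_i\ \le\ \frac{n+1}{n-m+1}\cdot\frac{k}{H_{m,c}} .
\]
\end{theorem}
\begin{proof}
Let $\bar\alpha$ be the left-hand side. We may assume that $\bar\alpha>0$, and we fix $0<\varepsilon<\bar\alpha$. For each $C\subseteq I$ with $|C|\le c$, let $\lambda_C$ be given by Corollary~\ref{cor:together}. Let $K$ be the largest of the finitely many burns $B(\lambda_C\one_C)$.

Let $\vv$ be supported in $I$, and let $C$ be a set of at most $c$ real bidders. Consider the agreement in which the members of $C$ bid $\lambda_C$ and the miner omits all other bids. By $c$-OCA-proofness,
\begin{equation}\label{eq:lower}
\uj(\vv;\vv)\ \ge\ \sum_{i\in C}v_i\,a_i(\lambda_C\one_C)-B(\lambda_C\one_C)\ \ge\ \sum_{i\in C}(\alpha_i-\varepsilon)v_i-K .
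\end{equation}

Now assign a multiset $Z$ of $m$ positive values to distinct identities of $I$, uniformly at random. Let $C$ be the holders of its $\min\{c,m\}$ largest entries. Each entry is held by a uniformly random identity, so averaging~\eqref{eq:lower} gives
\[
\bar W(Z)\ge(\bar\alpha-\varepsilon)\Top_c(Z)-K.
\]
Take $Z=\lambda G$ as in Lemma~\ref{lem:welfare}. Since $G_i\ge E_i$, Claim~\ref{clm:memoryless} yields
\[
(\bar\alpha-\varepsilon)H_{m,c}-\frac K\lambda\ \le\ (1+\eta)\,\frac{k(n+1)}{n-m+1}+\eta
\]
for arbitrarily large $\lambda$. Let $\lambda\to\infty$, and then let $\eta,\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every finite block size, an anonymous mechanism that is DSIC, MMIC and $1$-OCA-proof is trivial, whether it is deterministic or randomized.
\end{theorem}
\begin{proof}
By anonymity, all identities have the same access $\alpha$. Theorem~\ref{thm:access} with $c=1$ and $n=2m-1$ gives $\alpha\le2k/H_m$ for every $m$. Hence $\alpha=0$.
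\end{proof}

\begin{remark}
Corollary~\ref{cor:together} with $C=\{i\}$ shows that $\alpha_i=\sup_t a_i(t\,\ee_i)$. So the proof only needs the allocation of a \emph{lone} bidder to be independent of its identity. With two or more bids the mechanism may use identities in any way, for example to break ties.
\end{remark}

\section{OCA-proof Mechanisms with a Reference Strategy}\label{sec:sigma}

We turn to Roughgarden's original notion. Bidders must still find it optimal to bid truthfully, but the outcome that no collusion can beat is now the one produced by the bids $\sigma(\vv)$.

\begin{definition}[Admissible strategy]
A strictly increasing reference strategy $\sigma$ is \emph{admissible} if there is $r\ge0$ such that
\begin{equation}\label{eq:admissible}
\sigma(v)>r\ \text{ for all }v>r,
\qquad\text{and}\qquad
\int_r^\infty\frac{\sigma(v)}{v^2}\,dv<\infty .
\end{equation}
\end{definition}

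The number $r$ will serve as a reserve price. The first requirement always holds for $r=0$. If $\sigma$ is continuous, it holds exactly when $\sigma(r)=r$.

\subsection{A Necessary Condition}

\begin{lemma}\label{lem:necessary}
Let $\sigma$ be any reference strategy, and suppose that a non-trivial anonymous DSIC+MMIC+$\sigma$-OCA-proof mechanism exists. Then
\[
\int_1^\infty\frac{\sup_{t\le v}\sigma(t)}{v^2}\,dv<\infty .
\]
If $\sigma$ is strictly increasing, then it is admissible.
\end{lemma}
\begin{proof}
Let $\alpha>0$ be the common access. Take $\varepsilon=\alpha/2$ and a set $C$ of more than $2k/\alpha$ identities. By anonymity and feasibility, $a_i(\sigma(\lambda)\one_C)\le k/|C|<\alpha-\varepsilon$, so every $\lambda$ is crowded. By Lemma~\ref{lem:crowding}, $\sup_{t\le v}\sigma(t)\le\max\{\lambda_0,g(v)\}$. This proves the first statement.

Let $\sigma$ be strictly increasing. If some $r>0$ satisfies the first requirement of~\eqref{eq:admissible}, we are done. Suppose that none does. We show that a lone bidder $i$ then attains its access with zero burn. Lemma~\ref{lem:crowding} then holds with $\lambda_0=0$, which gives~\eqref{eq:admissible} with $r=0$.

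Let $x(v)$, $\pi(v)$ and $\rho(v)\ge0$ be the allocation, total burn and revenue at the bid vector $\sigma(v)\ee_i$. By $\sigma$-OCA-proofness, $(x,\pi)$ is a truthful pair. Thus, for $0\le s<t$, the burn grows from $s$ to $t$ by at least $s(x(t)-x(s))$. By DSIC at the value $\sigma(t)$, the payment grows by at most $\sigma(t)(x(t)-x(s))$. Therefore
\begin{equation}\label{eq:single}
\rho(t)-\rho(s)\le(\sigma(t)-s)\bigl(x(t)-x(s)\bigr).
\end{equation}
Since $\sigma(t)\le t$, summing~\eqref{eq:single} over a partition of $[0,v]$ of mesh $h$ gives $\rho(v)\le h$. So $\rho$ is identically zero. As $x$ is non-decreasing, \eqref{eq:single} now shows that $x$ is constant on $[s,t]$ whenever $\sigma(t)<s<t$.

For each $r>0$ there is, by our assumption, some $v>r$ with $\sigma(v)\le r$. Any $t\in(r,v)$ has $\sigma(t)<r$, and we can pick $s\in(\sigma(t),r)$. So $x$ is constant near every $r>0$, and hence equals some constant $x_0$ on $(0,\infty)$. By Fact~\ref{fct:myerson}, $\pi$ is identically zero. Finally, $\sigma$-OCA-proofness gives $vx_0\ge v\,a_i(\bb)-B(\bb)$ for all $v$ and $\bb$. Letting $v\to\infty$ shows that $x_0=\alpha$.
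\end{proof}

\subsection{The Thinned-rank Auction}

Fix an admissible $\sigma$ and a corresponding $r$. For $t>r$, let $\tau(t)=\inf\{v:\sigma(v)\ge t\}\in[t,\infty]$ be the generalized inverse of $\sigma$, with $1/\infty=0$. For $t\ge r$, define
\[
\theta(t)=\int_r^t\frac{ds}{\tau(s)},
\qquad\text{and let}\qquad
\Theta=\int_r^\infty\frac{\sigma(v)-r}{v^2}\,dv<\infty .
\]
Since $1/\tau(s)=\int_0^\infty\one\{\sigma(v)\ge s\}\,v^{-2}\,dv$, Fubini's theorem shows that $\theta(t)$ increases to $\Theta$ as $t\to\infty$. For each rank $l\ge1$ and each $t\ge r$, let
\[
x_l(t)=e^{-\Theta}\,\Pr\bigl[\Bin(l-1,e^{-\theta(t)})\le k-1\bigr],
\qquad
d_l(t)=(l-1)\bigl(x_{l-1}(t)-x_l(t)\bigr),
\]
where $d_1=0$. In words, each higher bid counts against a bid $t$ only with probability $e^{-\theta(t)}$, and the bid is eligible if fewer than $k$ count against it. For $k=1$ we have $x_l(t)=e^{-\Theta}(1-e^{-\theta(t)})^{l-1}$. The properties we need are elementary, and are proved in Appendix~\ref{app:missing}.

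\begin{claim}\label{clm:ranks}
The function $x_l(t)$ is non-increasing in $l$, and is non-decreasing and absolutely continuous in $t$. Moreover:
\begin{enumerate}
\item[(i)] $x_l'(t)=d_l(t)/\tau(t)$ for almost every $t$;
\item[(ii)] $\sum_{l=1}^N d_l(t)=\sum_{l=1}^N x_l(t)-N\,x_N(t)$ for every $N\ge1$;
\item[(iii)] $\sum_{l\ge1}\sup_t x_l(t)=k$.
\end{enumerate}
\end{claim}

\begin{definition}[Thinned-rank auction]
Bids of at most $r$ are ignored. The others are ranked as $b_{(1)}\ge b_{(2)}\ge\cdots$, with ties broken uniformly at random.

\smallskip\noindent\textbf{Allocation rule:} the bid of rank $l$ is allocated with probability $x_l(b_{(l)})$.

\smallskip\noindent\textbf{Payment rule:} each bidder makes the payment given by Fact~\ref{fct:myerson}.

\smallskip\noindent\textbf{Burning rule:} the total burn is $B(\bb)=\sum_l B_l(b_{(l)})$, where
\[
B_l(b)=r\,x_l(r)+\int_r^b d_l(t)\,dt .
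\]
It is divided among the bidders in proportion to their payments.
\end{definition}

Let $N(t)$ be the number of bids that exceed $t$. If the bidder of rank $l$ lowered its bid to $t\in(r,b_{(l)})$, its rank would be $N(t)$, except at finitely many $t$. Its payment is therefore the average, over the tie-breaking, of
\begin{equation}\label{eq:payment}
P_l=b_{(l)}\,x_l(b_{(l)})-\int_r^{b_{(l)}}x_{N(t)}(t)\,dt .
\end{equation}

\begin{lemma}\label{lem:valid}
The thinned-rank auction is an anonymous DSIC mechanism with block size $k$. Its revenue is
\begin{equation}\label{eq:revenue}
R(\bb)=\int_r^\infty\sum_{l=1}^{N(t)}t\,x_l'(t)\,dt .
\end{equation}
\end{lemma}
\begin{proof}
Anonymity is clear, and feasibility follows from Claim~\ref{clm:ranks}(iii). If a bidder strictly raises its bid, its worst possible new rank is at least as good as its best possible old rank. By Claim~\ref{clm:ranks} its allocation does not decrease. So Fact~\ref{fct:myerson} gives DSIC, non-negative payments and individual rationality.

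We have $b\,x_l(b)=r\,x_l(r)+\int_r^b(x_l(t)+t\,x_l'(t))\,dt$, and $b_{(l)}>t$ exactly when $l\le N(t)$. Hence
\[
\sum_l\bigl(P_l-B_l(b_{(l)})\bigr)
=\int_r^\infty\sum_{l=1}^{N(t)}\Bigl(x_l(t)+t\,x_l'(t)-x_{N(t)}(t)-d_l(t)\Bigr)\,dt .
\]
By Claim~\ref{clm:ranks}(ii), this equals the right-hand side of~\eqref{eq:revenue}, which is non-negative. So the total burn is at most the total payment, and the proportional division is burn-balanced.
\end{proof}

\begin{lemma}\label{lem:mmic}
The thinned-rank auction is MMIC.
\end{lemma}
\begin{proof}
We verify~\eqref{eq:mmic}. Its first inequality is immediate from~\eqref{eq:revenue}, as omitting bids can only reduce $N(t)$. For the second, fix an outcome of the tie-breaking. Let $f_1\ge\dots\ge f_s$ be the bids of $F$ that exceed $r$, in order of rank. Let $M(t)$ be the number of bids outside $F$ that exceed $t$. By~\eqref{eq:revenue},
\[
R(\bb)-R(\bb_{-F})=\sum_{j=1}^s\int_r^{f_j}t\,x'_{M(t)+j}(t)\,dt .
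\]
It suffices to show that the $j$-th term is at most $P_l$, where $l$ is the rank of $f_j$.

The function $\varphi(t)=t\,x_{M(t)+j}(t)$ is non-negative and piecewise absolutely continuous on $[r,f_j)$. Its jumps are upward, because $M$ is non-increasing. Also $l\le M(f_j^-)+j$, where $M(f_j^-)$ counts the bids outside $F$ that are at least $f_j$. Therefore
\[
f_j\,x_l(f_j)\ \ge\ \varphi(f_j^-)\ \ge\ \int_r^{f_j}\Bigl(x_{M(t)+j}(t)+t\,x'_{M(t)+j}(t)\Bigr)\,dt .
\]
For $t<f_j$ we have $N(t)\ge M(t)+j$, and so $x_{N(t)}(t)\le x_{M(t)+j}(t)$. Substituting into~\eqref{eq:payment} gives the required bound on $P_l$. Sum over $j$ and average over the tie-breaking.
\end{proof}

\begin{lemma}\label{lem:oca}
The thinned-rank auction is $\sigma$-OCA-proof.
\end{lemma}
\begin{proof}
Fix values $\vv$, bids $\bb$ and an outcome of the tie-breaking. The joint utility is a sum of one term for each occupied rank. Suppose that rank $l$ is held by a bid $b>r$ whose owner has value $v$, where $v=0$ for a fake bid. By Claim~\ref{clm:ranks}(i), its term is
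\begin{align*}
v\,x_l(b)-B_l(b)&=(v-r)\,x_l(r)+\int_r^b\Bigl(\frac{v}{\tau(t)}-1\Bigr)d_l(t)\,dt\\
&\le(v-r)^+x_l(r)+\int_r^\infty(v-\tau(t))^+\,x_l'(t)\,dt\ =:\ w_l(v).
\end{align*}
We have $\tau(t)\le v$ for $t<\sigma(v)$, and $\tau(t)\ge v$ for $t>\sigma(v)$. So equality holds when $v>r$ and $b=\sigma(v)$.

Next, $(v-\tau(t))^+=\int_r^\infty\one\{z<v\}\,\one\{\sigma(z)\ge t\}\,dz$. By Fubini's theorem,
\[
w_l(v)=\int_r^\infty\one\{z<v\}\,x_l(\sigma(z))\,dz .
\]
Let $V(z)$ be the number of real bidders with value above $z$. They hold distinct ranks, if any, and $x_l$ is non-increasing in $l$. Summing over the ranks and averaging over the tie-breaking, we obtain
\[
\uj(\bb;\vv)\le\int_r^\infty\sum_{l=1}^{V(z)}x_l(\sigma(z))\,dz .
\]
When $\bb=\sigma(\vv)$, the ranked bidders are exactly those with value above $r$. They are ranked in order of value, because $\sigma$ is strictly increasing. So every inequality above is then an equality.
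\end{proof}

Lemmas~\ref{lem:necessary} and~\ref{lem:valid}--\ref{lem:oca}, together with the fact that $x_l\equiv e^{-\Theta}$ for $l\le k$, give the characterization.

\begin{theorem}\label{thm:sigma}
Let $k$ be a finite block size and $\sigma$ a strictly increasing reference strategy. A non-trivial anonymous DSIC+MMIC+$\sigma$-OCA-proof mechanism exists if and only if $\sigma$ is admissible. If $r$ satisfies~\eqref{eq:admissible}, there is such a mechanism in which each of the $k$ highest-ranked bids above $r$ is allocated with probability
\[
\exp\Bigl(-\int_r^\infty\frac{\sigma(v)-r}{v^2}\,dv\Bigr).
\]
\end{theorem}

\begin{example}
The strategies $\sigma(v)=\gamma v$ with $0<\gamma\le1$, and $\sigma(v)=v/\ln(e+v)$, admit only the trivial mechanism. The strategy $\sigma(v)=\min\{v,\sqrt v\}$ is admissible with $r=1$. For $0<\varepsilon\le1$, the strategy $\sigma(v)=\varepsilon\,v^2/(1+v)^2$ is admissible with $r=0$ and $\Theta=\varepsilon$. It yields a mechanism with no reserve price, in which each of the $k$ highest bidders is allocated with probability $e^{-\varepsilon}\ge1-\varepsilon$.
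\end{example}

\begin{remark}
In~\cite{CRS24}, users may also submit fake bids. This does not help them in the thinned-rank auction. Extra bids make non-negative payments and can only lower the user's allocation curve, whose integral is the user's best attainable utility from its real bid.
\end{remark}

\section{Discussion}

With truthful bidding as the benchmark, randomization does not overcome the barrier found in~\cite{GY24}. The barrier holds for every block size and for coalitions with a single bidder. Giving up anonymity helps little. Appendix~\ref{app:nonanon} shows that every identity can be given positive access, in contrast with the deterministic single-item case, where only one identity can ever be served~\cite{GY24}. But access must decay to zero across identities, and we determine the rate.

With a reference strategy as the benchmark, the barrier disappears. The two definitions therefore give opposite answers to Roughgarden's question in this model. The positive answer has limits. The thinned-rank auction reads every bid and needs coins that the miner cannot predict. Under truthful bidding it can allocate almost the optimal value, but Corollary~\ref{cor:efficiency} implies that on some profiles almost all of this value is burnt. The grand coalition then gains by moving from truthful bids to the reference bids, which the definition permits.

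Our impossibility proofs use the fact that values are unbounded, as in~\cite{GY24}. We do not determine the exact optimal access for a given finite number of identities, only its asymptotics and its value up to a factor of $4$. We also do not know whether the allocation probability in Theorem~\ref{thm:sigma} is the best possible for a given $\sigma$.

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Claim~\ref{clm:memoryless}]
Let $Y^*$ be the $c$-th largest entry of $Y_{S\setminus\{i\}}$, or $0$ if there are fewer than $c$ entries. Adding $Y_i$ increases $\Top_c$ by $(Y_i-Y^*)^+$. For each fixed $y\ge0$ we have $\E[(Y_i-y)^+]=\gamma_ie^{-y/\gamma_i}=\gamma_i\Pr[Y_i>y]$. Conditioning on $Y^*$ gives the identity. If all $\gamma_i$ equal $1$, then $q_i(S)=\min\{1,c/|S|\}$ by symmetry, and adding the variables one at a time gives $H_{m,c}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:ranks}]
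Let $\Phi_l(q)=\Pr[\Bin(l-1,q)\le k-1]$, which is a polynomial in $q$. For $l\ge2$,
\[
\Phi_{l-1}(q)-\Phi_l(q)=q\Pr[\Bin(l-2,q)=k-1],
\qquad
\Phi_l'(q)=-(l-1)\Pr[\Bin(l-2,q)=k-1].
\]
Thus $\Phi_l(q)$ is non-increasing in both $l$ and $q$, and $-q\,\Phi_l'(q)=(l-1)(\Phi_{l-1}(q)-\Phi_l(q))$. Also $\Phi_1\equiv1$. Since $x_l(t)=e^{-\Theta}\Phi_l(e^{-\theta(t)})$ and $\theta$ is absolutely continuous with $\theta'=1/\tau$ almost everywhere, this proves the monotonicity, the absolute continuity and~(i).

Part~(ii) follows by induction on $N$: both sides vanish for $N=1$, and both increase by $(N-1)(x_{N-1}-x_N)$ from $N-1$ to $N$.

For~(iii), note that $\Phi_l(q)$ is the probability that at least $l$ independent trials with success probability $q$ are needed to obtain $k$ successes. So $\sum_l\Phi_l(q)$ is the expected number of trials needed, which is $k/q$. As $\sup_t x_l(t)=e^{-\Theta}\Phi_l(e^{-\Theta})$, the sum in~(iii) equals $k$.
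\end{proof}

\section{Non-anonymous Randomized Mechanisms}\label{app:nonanon}

We show that Theorem~\ref{thm:access} is asymptotically tight. As in~\cite{GY24}, the miner may place fake bids under any identity that is not held by a real bidder.

\begin{lemma}\label{lem:weighted}
Let $c$ be finite, and let the numbers $\gamma_i\in(0,1]$ satisfy $\E[\Top_c((\gamma_iE_i)_{i\in S})]\le k$ for every finite set $S$ of identities. There is a DSIC+MMIC+$c$-OCA-proof mechanism with block size $k$ in which identity $i$ has access $\gamma_i$. It is anonymous if all $\gamma_i$ are equal.
\end{lemma}
\begin{proof}
Let $Y_i$ and $q_i(S)$ be as in Claim~\ref{clm:memoryless}. Note that $q_i(S)$ can only decrease as $S$ grows, and that $\sum_{i\in S}q_i(S)=\min\{c,|S|\}$. For $w>0$, let $S_{\bb}(w)=\{j:\gamma_jb_j\ge w\}$. For $b_i>0$, define
\[
a_i(\bb)=\gamma_i\,q_i\bigl(S_{\bb}(\gamma_ib_i)\bigr).
\]
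This is non-decreasing in $b_i$, is at most $\gamma_i$, and equals $\gamma_i$ for a lone bidder. Charge the payments of Fact~\ref{fct:myerson} and burn all of them. The mechanism is then DSIC, and it is MMIC by~\eqref{eq:mmic}, since $R\equiv0$.

For feasibility, list the bidders by decreasing $\gamma_ib_i$, and let $S_l$ consist of the first $l$ of them. If $i$ is the $l$-th bidder, then $S_l\subseteq S_{\bb}(\gamma_ib_i)$. By Claim~\ref{clm:memoryless},
\[
a_i(\bb)\le\gamma_i\,q_i(S_l)=\E[\Top_c(Y_{S_l})]-\E[\Top_c(Y_{S_{l-1}})].
\]
The sum over $l$ telescopes, and is at most $k$ by assumption.

Under truthful bidding, bidder $i$ has utility $\int_0^{\gamma_iv_i}q_i(S_{\vv}(w))\,dw$, by Fact~\ref{fct:myerson}. Hence
\[
\uj(\vv;\vv)=\int_0^\infty\min\{c,|S_{\vv}(w)|\}\,dw=\Top_c\bigl((\gamma_iv_i)_i\bigr).
\]
Under any agreement, the miner's utility is at most $0$, and each of the at most $c$ colluding bidders has utility at most $\gamma_iv_i$. So the mechanism is $c$-OCA-proof.
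\end{proof}

\begin{theorem}\label{thm:tight}
Consider DSIC+MMIC mechanisms with block size $k$.
\begin{enumerate}
\item[(i)] With a pool of $n$ identities, let $A$ be the supremum of the average access over $c$-OCA-proof mechanisms. For all $n$, $c$ and $k$,
\[
\min\{1,k/H_{n,c}\}\le A\le\min\{1,4k/H_{n,c}\}.
\]
For fixed $c$ and $k$, we have $A=(1+o(1))\,k/(c\ln n)$ as $n\to\infty$.
\item[(ii)] With infinitely many identities, the $n$-th largest access in a $c$-OCA-proof mechanism is at most $(1+o(1))\,k/(c\ln n)$. For every $0<\gamma<k/c$, there is such a mechanism with $\alpha_n=(1+o(1))\,\gamma/\ln n$.
\item[(iii)] A vector $(\alpha_i)$ with entries in $[0,1]$ is the access vector of an OCA-proof mechanism if and only if $\sum_i\alpha_i\le k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The lower bound is Lemma~\ref{lem:weighted} with $\gamma_i=\min\{1,k/H_{n,c}\}$. For the upper bound, apply Theorem~\ref{thm:access} with $m=\lceil n/2\rceil$. Then $(n+1)/(n-m+1)\le2$, and $H_{n,c}\le2H_{m,c}$ because the terms of the sum are non-increasing. For the asymptotic statement, take $m=\lceil n/\ln n\rceil$ instead, and use $H_{m,c}=c\ln m+O(1)$.

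(ii) With this last choice of $m$, Theorem~\ref{thm:access} shows that among any $n$ identities, one has access at most $(1+o(1))\,k/(c\ln n)$. This gives the upper bound. For the construction, let $\gamma_i=\gamma/\ln(i+i_0)$ with $i_0\ge1$, and fix $s$ with $1<s<k/(c\gamma)$. By a union bound,
\[
\E\Bigl[\sup_i\frac{E_i}{\ln(i+i_0)}\Bigr]\le s+\sum_{i\ge1}\int_s^\infty(i+i_0)^{-y}\,dy
=s+\sum_{i\ge1}\frac{(i+i_0)^{-s}}{\ln(i+i_0)} .
\]
The last sum tends to $0$ as $i_0\to\infty$. Since $\Top_c$ is at most $c$ times the maximum, Lemma~\ref{lem:weighted} applies once $i_0$ is large enough.

(iii) For an OCA-proof mechanism, Corollary~\ref{cor:together} applies to every finite set $C$. Feasibility then gives $\sum_{i\in C}(\alpha_i-\varepsilon)\le k$ for every $\varepsilon\in(0,1]$, and so $\sum_i\alpha_i\le k$. Conversely, allocate each positive bid of identity $i$ with probability $\alpha_i$, and charge nothing. This mechanism is feasible, DSIC and MMIC. Its truthful joint utility is $\sum_i\alpha_iv_i$, which no agreement can exceed.
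\end{proof}

\end{document}
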